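# Optimal linear response for Anosov maps from two inequalities on curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Froyland and Phalempin determined the perturbation of an Anosov diffeomorphism of the two-torus that maximises the linear response of an observable. We give a short proof of their theorem, including the existence of the response, under weaker smoothness assumptions. The proof consists of two elementary inequalities for averages along curves, followed by a telescoping sum. It quotes no theorem on decay of correlations, spectral gaps or spectral perturbation.

## 1. Statement and context

Let $T$ be a $C^3$ Anosov diffeomorphism of $\mathbb T^2=\mathbb R^2/\mathbb Z^2$. We use the textbook facts that the splitting $E^u\oplus E^s$ is continuous, that $T$ is topologically mixing, and that nearby maps are Anosov [KH].

The *SRB measure* of a $C^2$ Anosov diffeomorphism $S$ of $\mathbb T^2$ is the invariant probability $\mu_S$ such that
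$$\frac1n\sum_{j<n}\psi(S^jx)\to\mu_S(\psi)$$
for Lebesgue-almost every $x$ and all continuous $\psi$ [Bo]. We use only this defining property. Since $S$ preserves null sets, $\mu_{S^\ell}$ is $S$-invariant, and so $\mu_{S^\ell}=\mu_S$ for every $\ell\ge1$.

Write $f_0=\mu_T$. The transfer operator and the divergence act on distributions by
$$\int\varphi\,\mathcal Lh=\int(\varphi\circ T)\,h,\qquad \int\varphi\,\nabla\!\cdot(f_0Y)=-\int D\varphi\,Y\,d\mu_T .$$
As in [FP], $(I-\mathcal L)^{-1}$ means $\sum_{n\ge0}\mathcal L^n$. For a vector field $X$ and an observable $c$, put
$$R(X)=-(I-\mathcal L)^{-1}\mathcal L\,\nabla\!\cdot\big(f_0\,(DT)^{-1}X\big),\qquad J(X)=\int c\,R(X).\tag{1}$$

For $k\in\mathbb Z^2$, let $e_k^{(1)}=(e^{2\pi i k\cdot x},0)$ and $e_k^{(2)}=(0,e^{2\pi ik\cdot x})$. These fields form an orthogonal basis of $H^m(\mathbb T^2,\mathbb C^2)$, with squared norms
$$W(k)=\sum_{j=0}^m(2\pi|k|)^{2j}.$$

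**Theorem.** *Let $T$ be a $C^3$ Anosov diffeomorphism of $\mathbb T^2$, and let $c\in C^1(\mathbb T^2,\mathbb R)$.*

**(a)** *For $X\in C^2$, the series defining $R(X)$ converges in the norm of $(C^1)^*$, and $|J(X)|\le C_T\|c\|_{C^1}\|X\|_{C^2}$.*

**(b)** *If $T_\delta\to T$ in $C^3$ and $(T_\delta-T)/\delta\to X$ in $C^2$ as $\delta\to0$, then*
$$\frac{\mu_{T_\delta}(c)-\mu_T(c)}{\delta}\longrightarrow J(X).$$

**(c)** *Let $m\ge4$ be an integer, and suppose that $J$ does not vanish identically on $H^m(\mathbb T^2,\mathbb R^2)$. Then $J$ has a unique maximiser on the closed unit ball of this space. It is $\dot T=\sum_{i,k}a_k^{(i)}e_k^{(i)}$, where*
$$a_k^{(i)}=-\frac1{\nu\,W(k)}\int c\cdot\overline{(I-\mathcal L)^{-1}\mathcal L\,\nabla\!\cdot\big(f_0\,(DT)^{-1}e_k^{(i)}\big)}\tag{2}$$
*and $\nu>0$ is determined by $\sum_{i,k}W(k)|a_k^{(i)}|^2=1$.*

The main theorem of Froyland and Phalempin [FP, Theorem 4.3] is the case of $C^5$ maps $T_\delta=T+\delta X+o_{C^5}(\delta)$, with $c\in C^3$ and $m=7$. They also show that the response exists in a particular anisotropic norm. We recover that refinement in Section 5, which is not used in the proof of the Theorem. We do not discuss their numerical scheme.

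### Previous proofs

Part (c) follows quickly from the Riesz representation theorem. The difficulty lies in (a) and (b).

- The proof in [FP] starts from the anisotropic spaces and spectral gap of Gouëzel and Liverani [GL]. It derives a Taylor expansion of the transfer operator between these spaces, then applies the Keller–Liverani perturbation theorem [KL].
- Galatolo and Ni [GN] obtain the unique optimiser for hyperbolic attractors in any dimension, and its Fourier expansion on tori. They even bound $J$ in a $C^{1,\alpha}$ norm. They quote the existence of the response from Ruelle, and use adjoint shadowing, an equivariant divergence formula and exponential decay of correlations.
- Linear response itself was proved by Ruelle [Ru] using structural stability and thermodynamic formalism. Other proofs use transfer operators [GL], or standard pairs together with separately established mixing estimates [Do]. See [Li] for an introduction to these tools and [Ca] for a recent application of standard pairs and coupling.

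### What is new

Our contribution is the proof. Lemma 2 controls how an average along a curve changes when the curve is moved, and it takes one integration by parts. Some such estimate is needed for linear response in any case. We observe that it also yields exponential mixing, because at a small enough scale all the curves involved are almost straight and can be moved onto one fixed segment (Lemma 3).

This removes Markov partitions, estimates on holonomies, anisotropic spaces, quasi-compactness, spectral perturbation theory and the differentiation of the transfer operator. The argument uses that $E^u$ is one-dimensional, as it is in [FP].

Several ingredients are borrowed:

- Standard pairs, and their use in perturbation arguments, are due to Dolgopyat [Do].
- Repeatedly removing the tangential part of a perturbation by orthogonal projection is the idea of Chandramoorthy and Wang's space-split algorithm [CW].
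- Combining a gradient bound with irreducibility in a weighted norm follows Hairer and Mattingly's work on Markov processes [HM1, HM2]. Hairer and Majda [HMa] apply that approach to stochastic linear response.
- The final Riesz argument is that of [FP, GN].

## 2. Standard curves

**Passing to an iterate.** Define the unstable cone by
$$\mathcal C_x=\{u+s:\ u\in E^u_x,\ s\in E^s_x,\ |s|\le|u|\}.$$
Let $\Lambda$ and $\lambda$ be the factors by which $D_xT^\ell$ stretches $E^u_x$ and $E^s_x$. As $\ell\to\infty$, we have $\Lambda\to\infty$ and $\lambda\to0$ uniformly in $x$. For large $\ell$ and unit $\tau\in\mathcal C_x$,
$$|DT^\ell\tau|\ge\Lambda/4,\qquad \|DT^\ell\|=O(\Lambda),\qquad |\det DT^\ell|=O(\Lambda\lambda),$$
with constants depending only on the minimal angle between $E^u$ and $E^s$. We can therefore fix $\ell$ so that $F=T^\ell$ satisfies, for all $x$ and all unit $\tau\in\mathcal C_x$,
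$$DF\tau\in\operatorname{int}\mathcal C_{Fx},\quad |DF\tau|>4,\quad \|DF\|<\tfrac14|DF\tau|^2,\quad|\det DF|<\tfrac14|DF\tau|.\tag{3}$$

**Magnifying the torus.** Let $\eta\in(0,\frac14]$ be small; it will be fixed in Proposition 4. Conjugate all maps by a dilation, so that they act on $M=\mathbb R^2/(L\mathbb Z)^2$. This does not change first derivatives. Choose $L$ so large that
$$\|D^2F\|<\eta,\qquad\|D^3F\|<\eta,\tag{4}$$
and that the directions of $E^u$ and $E^s$ vary by less than $\eta$ on every ball of radius $10$.

*Until $\eta$ is fixed, the constants $C$ and $O(\cdot)$ depend only on the original map $T$ and on $\ell$, not on $\eta$ or $L$. We take $\eta$ small in terms of these constants.*

Call a $C^3$ map *admissible* if it satisfies (3) and (4) in place of $F$. All maps $C^3$-close to $F$ are admissible.

**Definition.** A *standard curve* is a $C^3$ map $\gamma:[0,1]\to M$ with
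$$\gamma'\in\mathcal C_\gamma,\qquad|\gamma'|\ge1,\qquad K(\gamma):=\sup_t\max\Big(\frac{|\gamma''|}{|\gamma'|^2},\frac{|\gamma'''|}{|\gamma'|^3}\Big)\le\eta .$$
A *standard pair* $(\gamma,w)$ consists of a standard curve and a positive $C^1$ probability density $w$ on $[0,1]$ with $|w'|\le w|\gamma'|$.

Standard curves may be arbitrarily long. The ratios defining $K$ are invariant under affine changes of parameter, and
$$\big|(1/|\gamma'|)'\big|\le K(\gamma).\tag{5}$$

**Lemma 1.** *If $G$ is admissible and $(\gamma,w)$ is standard, then $(G\gamma,w)$ is standard, $|(G\gamma)'|\ge4|\gamma'|$, and $K(G\gamma)\le\eta/2$.*

*Proof.* The conditions on the cone, the speed and the density follow from (3). For $K$, use
$$(G\gamma)''=DG\,\gamma''+D^2G(\gamma',\gamma'),$$
$$(G\gamma)'''=DG\,\gamma'''+3D^2G(\gamma',\gamma'')+D^3G(\gamma',\gamma',\gamma').$$
By (3) and (4), the two ratios defining $K(G\gamma)$ are at most $\frac\eta4+\frac\eta{16}$ and $\frac\eta{16}+\frac{4\eta}{64}$. ∎

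## 3. Two inequalities

We attach two seminorms to $\varphi\in C^1(M,\mathbb R)$. Integrals without a stated measure in this section are over $t\in[0,1]$.

Let $I(\varphi)$ be the smallest closed interval containing the averages $\int w\,\varphi(\gamma)$ over all standard pairs. Set
$$A(\varphi)=\text{length of }I(\varphi).$$
For $v\in C^2([0,1],\mathbb R^2)$, put $\|v\|_\gamma=\max_{0\le j\le2}\sup_t|v^{(j)}|/|\gamma'|^j$. Set
$$B(\varphi)=\sup\Big\{\Big|\int D\varphi(\gamma)\,v\Big|:\ \gamma\text{ standard},\ \|v\|_\gamma\le1,\ v(0)=v(1)=0\Big\}.$$

Thus $A$ measures how much averages along curves differ, and $B$ measures how fast they change when a curve is moved. Clearly $A(\varphi)\le2\|\varphi\|_\infty$ and $B(\varphi)\le\|D\varphi\|_\infty$. By Lemma 1, $A(\varphi\circ F)\le A(\varphi)$.

**Lemma 2.** $B(\varphi\circ F)\le\frac12B(\varphi)+C\,A(\varphi)$.

*Proof.* Take $\gamma$ and $v$ as in the definition of $B$. Put $\Gamma=F\gamma$ and $H(t)=DF(\gamma(t))$. Split $Hv$ into parts tangent and orthogonal to $\Gamma$:
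$$Hv=b\,\Gamma'+Pv,\qquad b=qv:=\frac{\langle Hv,H\gamma'\rangle}{|H\gamma'|^2}.$$
Since $b$ vanishes at both endpoints, integration by parts gives
$$\int D(\varphi\circ F)(\gamma)\,v=\int D\varphi(\Gamma)\,Pv-\int b'\,\varphi(\Gamma).\tag{6}$$

The linear maps $P$ and $q$ are smooth functions of $(H,\gamma')$, homogeneous in $\gamma'$ of degrees $0$ and $-1$. With $\tau=\gamma'/|\gamma'|$, the pair $(H,\tau)$ stays in a compact set, independent of $\eta$, on which $|H\tau|\ge4$. For $j=1,2$ we have $\|H^{(j)}\|\le2\eta|\gamma'|^j$ and $|\gamma^{(j+1)}|\le\eta|\gamma'|^{j+1}$. The chain rule therefore bounds the $t$-derivatives of $P$ and $q$:
$$\|P^{(j)}\|\le C\eta|\gamma'|^j\quad(j=1,2),\qquad\|q^{(j)}\|\le C|\gamma'|^{j-1}\quad(j=0,1,2).\tag{7}$$

*The first term.* The parallelogram spanned by $Hv$ and $H\tau$ has area $|Pv|\,|H\tau|\le|\det H|\,|v|$. So $\|P\|\le\frac14$ by (3). By (7) and the Leibniz rule,
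$$\|Pv\|_\Gamma\le\|Pv\|_\gamma\le\tfrac14+C\eta\le\tfrac12 .$$
Since $Pv$ vanishes at the endpoints, the first term on the right of (6) is at most $\frac12B(\varphi)$ in absolute value.

*The second term.* By (7), there is a constant $C_1$ with $|b'|\le C_1$ and $|b''|\le C_1|\gamma'|$. The function $w=1+b'/(2C_1)$ satisfies $\int w=1$, $w\ge\frac12$ and $|w'|\le\frac12|\gamma'|\le w|\Gamma'|$. So $(\Gamma,w)$ and $(\Gamma,1)$ are both standard pairs, and
$$\Big|\int b'\varphi(\Gamma)\Big|=2C_1\Big|\int w\,\varphi(\Gamma)-\int\varphi(\Gamma)\Big|\le2C_1A(\varphi).\qquad∎$$

Fix a point $p\in M$ and a unit vector $u_0\in E^u_p$. Define a reference segment and a bump function by
$$\sigma_0(t)=p+(2t-1)u_0,\qquad\rho(t)=30\,t^2(1-t)^2\qquad(0\le t\le1).$$
Extended by zero, $\rho$ is a $C^1$ probability density on $\mathbb R$.

**Lemma 3.** *There are $N\ge1$ and $\varepsilon\in(0,1)$, which may depend on $\eta$ and $L$, such that for all $\varphi$,*
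$$A(\varphi\circ F^N)\le(1-\varepsilon)A(\varphi)+C\varepsilon\eta\,B(\varphi).$$

*Proof.* It suffices to show that every standard pair satisfies
$$\int w\,\varphi(F^N\gamma)\ \in\ (1-\varepsilon)I(\varphi)+\varepsilon\int\rho\,\varphi(\sigma_0)+C\varepsilon\eta B(\varphi)\,[-1,1],\tag{8}$$
because the right side is an interval that does not depend on the pair.

*Step 1: reduce to short curves.* If $\min|\gamma'|\ge2$, cut $[0,1]$ in half, rescale each half to $[0,1]$, and normalise the two densities. This writes the average over $(\gamma,w)$ as a convex combination of averages over two standard pairs. Each cut halves the speed, so after finitely many cuts we may assume $\min|\gamma'|<2$. Then $|\gamma'|\le4$ by (5). Hence $|(\log w)'|\le4$ and $w\ge e^{-4}$.

*Step 2: the image passes near $p$.* Use affine coordinates centred at $\gamma(\frac12)$, with unit basis vectors along $E^u$ and $E^s$ there. The arc $\gamma([\frac14,\frac34])$ contains a $2$-Lipschitz graph over the interval $[-\frac1{12},\frac1{12}]$ of the first axis. Nearby integral curves of $E^s$ are $O(\eta)$-Lipschitz graphs over the second axis. By the intermediate value theorem, there is $\xi>0$, independent of $\gamma$, such that every point within $\xi$ of $\gamma(\frac12)$ is joined to $\gamma([\frac14,\frac34])$ by a stable arc of length at most $1$.

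Choose $N$ so large that:

- the preimage under $F^N$ of the ball of radius $\eta/2$ about $p$ is $\xi$-dense, which is possible by topological mixing;
- $F^N$ shrinks stable arcs of length $1$ to length less than $\eta/2$;
- $DF^N$ maps the cones to within angle $\eta$ of $E^u$.

Put $\Gamma=F^N\gamma$. Then for some $t_0\in[\frac14,\frac34]$, the point $\Gamma(t_0)$ is within $\eta$ of $p$, and $\Gamma'(t_0)$ is within angle $2\eta$ of $\pm u_0$.

*Step 3: move a piece onto $\sigma_0$.* Let $h=\pm2/|\Gamma'(t_0)|$, with the sign chosen so that $h\Gamma'(t_0)=2u_0+O(\eta)$. Then $\frac12\|DF\|_\infty^{-N}\le|h|\le\frac12$. Define
$$\sigma(t)=\Gamma\big(t_0+h(t-\tfrac12)\big),\qquad 0\le t\le1 .$$
By Lemma 1, $K(\sigma)\le\eta/2$. By (5), $|\sigma'|=2+O(\eta)$. Hence $\sigma''=O(\eta)$ and $\|\sigma-\sigma_0\|_{C^2}=O(\eta)$.

For $0\le s\le1$, the curve $\sigma_s=\sigma_0+s(\sigma-\sigma_0)$ has $\sigma_s'=2u_0+O(\eta)$ and $K(\sigma_s)\le(1+O(\eta))\eta/2$. So it is standard, and
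$$\Big|\int\rho\,\varphi(\sigma)-\int\rho\,\varphi(\sigma_0)\Big|=\Big|\int_0^1\!\!\int_0^1 D\varphi(\sigma_s)\,\rho\,(\sigma-\sigma_0)\,dt\,ds\Big|\le C\eta B(\varphi).\tag{9}$$
This constant $C$ does not depend on $N$.

*Step 4: the remainder is standard.* The probability density $r(t)=|h|^{-1}\rho\big(\frac12+\frac{t-t_0}h\big)$ satisfies $\int r\,\varphi(\Gamma)=\int\rho\,\varphi(\sigma)$. By the lower bound on $|h|$, we can choose $\varepsilon\in(0,1)$, independent of the pair, so that $\varepsilon r$ and $\varepsilon|r'|$ are at most $e^{-4}/2$. Then
$$w-\varepsilon r\ge w/2,\qquad|(w-\varepsilon r)'|\le2w|\gamma'|\le(w-\varepsilon r)|\Gamma'|.$$
So $(\Gamma,\tilde w)$ is standard, where $\tilde w=(w-\varepsilon r)/(1-\varepsilon)$. Finally,
$$\int w\,\varphi(\Gamma)=(1-\varepsilon)\int\tilde w\,\varphi(\Gamma)+\varepsilon\int\rho\,\varphi(\sigma).$$
Together with (9), this proves (8). ∎

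**Proposition 4.** *For a suitable $\eta$, there are $C'$ and $\theta\in(0,1)$ such that, for all $c\in C^1$ and $n\ge0$,*
$$A(c\circ T^n)+B(c\circ T^n)\le C'\theta^n\|c\|_{C^1}.$$

*Proof.* Let $C$ be the larger of the constants in Lemmas 2 and 3, and fix $\eta$ small enough that also $16C^2\eta\le1$. Iterating Lemma 2 and using $A(\varphi\circ F)\le A(\varphi)$ gives
$$B(\varphi\circ F^N)\le\tfrac12B(\varphi)+2CA(\varphi).$$
Put $\|\varphi\|_*=A(\varphi)+\frac\varepsilon{4C}B(\varphi)$. By Lemma 3,
$$\|\varphi\circ F^N\|_*\le\Big(1-\frac\varepsilon2\Big)A(\varphi)+\Big(\frac12+4C^2\eta\Big)\frac\varepsilon{4C}B(\varphi)\le\Big(1-\frac\varepsilon4\Big)\|\varphi\|_* .$$
Iterate this, starting from each of the functions $c\circ T^j$ with $0\le j<\ell N$. ∎

From now on $\eta$ and $L$ are fixed, and constants may depend on them. In particular, $C^j$ norms on $M$ and on $\mathbb T^2$ are equivalent.

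## 4. Proof of the Theorem

We first pass from curves to SRB measures.

**Lemma 5.** *Let $S=T+V$ with $\|V\|_{C^3}$ small. For all $\varphi\in C^1$, $X\in C^2$ and $s\in[0,1]$,*
$$\mu_S(\varphi)\in I(\varphi),\qquad\Big|\int D\varphi\big(Tx+sV(x)\big)X(x)\,d\mu_S(x)\Big|\le C\|X\|_{C^2}B(\varphi).$$

*Proof.* The maps $S^\ell$ and $G=(T+sV)\circ S^{\ell-1}$ are $C^3$-close to $F$, hence admissible. Small translates of $\sigma_0$ are standard. By Fubini's theorem, we can choose such a translate $\gamma$ on which almost every point equidistributes to $\mu_S$ under $S^\ell$. The curves $\gamma_j=S^{\ell j}\gamma$ are standard by Lemma 1. By dominated convergence,
$$\mu_S(\psi)=\lim_{n\to\infty}\frac1n\sum_{j<n}\int_0^1 w\,\psi(\gamma_j)\,dt\tag{10}$$
for every continuous $\psi$ and every probability density $w$. Taking $w=1$ proves the first claim.

By invariance of $\mu_S$, the integral in the second claim equals $\mu_S(\psi)$, where $\psi(x)=D\varphi(Gx)Y(x)$ and $Y=X\circ S^{\ell-1}$. Take $w=\rho$ in (10). The $j$th term is $\int_0^1 D\varphi(G\gamma_j)\,v_j\,dt$, with $v_j=\rho\,Y(\gamma_j)$. The curve $G\gamma_j$ is standard, $v_j$ vanishes at the endpoints, and the chain rule gives
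$$\|v_j\|_{G\gamma_j}\le\|v_j\|_{\gamma_j}\le C\|X\|_{C^2}.$$
So every term is at most $C\|X\|_{C^2}B(\varphi)$ in absolute value. ∎

Write $c_n=c\circ T^n$.

**Proof of (a).** By the chain rule, the $n$th term of the series (1), tested against $c$, is
$$-\int c\,\mathcal L^{n+1}\nabla\!\cdot\big(f_0(DT)^{-1}X\big)=\int Dc_{n+1}\,(DT)^{-1}X\,d\mu_T=\int Dc_n(Tx)X(x)\,d\mu_T(x).\tag{11}$$
By Lemma 5 with $V=0$ and Proposition 4, its absolute value is at most $C\theta^n\|c\|_{C^1}\|X\|_{C^2}$. Summing over $n$ proves (a).

**Proof of (b).** Let $S=T+V$ be as in Lemma 5. Invariance of $\mu_S$ gives
$$\mu_S(c_n)-\mu_S(c_{n+1})=\mu_S(c_n\circ S-c_n\circ T).$$
Moreover $\mu_S(c_n)\to\mu_T(c)$, since both $\mu_S(c_n)$ and $\mu_T(c)=\mu_T(c_n)$ lie in $I(c_n)$, whose length tends to $0$. Summing over $n$, we obtain the exact formula
$$\mu_S(c)-\mu_T(c)=\sum_{n\ge0}\int_0^1\!\!\int Dc_n\big(Tx+sV(x)\big)V(x)\,d\mu_S(x)\,ds.\tag{12}$$
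By Lemma 5 and Proposition 4, the $n$th term is bounded by $C\theta^n\|c\|_{C^1}\|V\|_{C^2}$. This holds for every $c\in C^1$, so $\mu_{T_\delta}\to\mu_T$ weakly.

Now take $S=T_\delta$ and divide (12) by $\delta$. The $n$th term is $O(\theta^n)$, uniformly in $\delta$. For fixed $n$, its integrand converges uniformly to $Dc_n(Tx)X(x)$, so the term converges to (11). Dominated convergence proves (b).

**Proof of (c).** For $m\ge4$, the space $H^m$ embeds continuously in $C^2$. By (a) and the Riesz theorem, $J=\langle\cdot,u\rangle_{H^m}$ for a real vector field $u\ne0$. By the Cauchy–Schwarz inequality and its equality case, the unique maximiser on the unit ball is $\dot T=u/\nu$, where $\nu=\|u\|_{H^m}$.

Extend $J$ complex-linearly and write $\dot T=\sum a^{(i)}_ke^{(i)}_k$. Orthogonality gives
$$J(e_k^{(i)})=\nu\,\langle e_k^{(i)},\dot T\rangle_{H^m}=\nu\,W(k)\,\overline{a_k^{(i)}}.$$
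Since $c$ is real, this is (2). The stated normalisation is $\|\dot T\|_{H^m}=1$. ∎

## 5. Complement: the response in anisotropic norms

In [FP], the response is an element of the Gouëzel–Liverani space $\mathcal B^{1,2}$, and the difference quotients converge to it in $\mathcal B^{0,3}$. These spaces inject into the distributions, so by (b) their response and their objective are our $R$ and $J$. For completeness we also derive the two norm statements, again without [KL].

Let $T$ be $C^5$. For $p=0,1,2$, write $\mathcal B_p=\mathcal B^{p,3-p}$, with norm $\|\cdot\|_p$. Let $\mathcal L_S$ be the transfer operator of $S$. In this section only, we use the following properties of these spaces from [GL], on which [FP] also relies.

1. The inclusions $\mathcal B_2\subset\mathcal B_1\subset\mathcal B_0$ are compact, $\mathcal B_0$ injects continuously into $(C^3)^*$, and smooth functions are dense in each $\mathcal B_p$ (Lemma 2.1, Proposition 4.1, Remark 4.3).
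2. We have $\|\psi h\|_p\le C\|\psi\|_{C^3}\|h\|_p$, and $\|\partial_ih\|_{p-1}\le C\|h\|_p$ for $p\ge1$ (Lemma 3.2 and the definition of the norms).
3. For $S$ in a $C^5$ neighbourhood of $T$, the operators $\mathcal L_S$ are uniformly bounded on each $\mathcal B_p$, and $\mu_S\in\mathcal B_2$. For some fixed $n$ and $C$, $\|\mathcal L_S^nh\|_2\le\frac12\|h\|_2+C\|h\|_1$ (Section 7, in particular Lemma 7.2).
4. On $\{h\in\mathcal B_1:\int h=0\}$, the spectral radius of $\mathcal L$ is less than $1$ (Theorem 2.3).

**Proposition 6.** *The map $R:C^3\to\mathcal B^{1,2}$ is bounded. If $X\in C^5$ and $T_\delta=T+\delta X+o_{C^5}(\delta)$, then $(\mu_{T_\delta}-\mu_T)/\delta\to R(X)$ in $\mathcal B^{0,3}$.*

*Proof.* A divergence has integral zero, so the first claim follows from formula (1) and properties 2–4.

Let $S=T+V$ be $C^5$-close to $T$. For smooth $h$, testing against a smooth function shows that
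$$(\mathcal L_S-\mathcal L)h=-\nabla\!\cdot\int_0^1\mathcal L_{T+sV}(Vh)\,ds .$$
Hence $\|(\mathcal L_S-\mathcal L)h\|_1\le C\|V\|_{C^3}\|h\|_2$, and this extends to $\mathcal B_2$ by density.

Property 3 gives $\|\mu_S\|_2\le2C\|\mu_S\|_1$. Property 1 and Ehrling's lemma give
$$2C\|h\|_1\le\tfrac12\|h\|_2+C'\|h\|_{(C^3)^*}.$$
Since $\mu_S$ is a probability measure, $\|\mu_S\|_2$ is therefore bounded uniformly in $S$.

Finally,
$$(I-\mathcal L)(\mu_S-\mu_T)=(\mathcal L_S-\mathcal L)\mu_S .$$
By property 4, the quotients $(\mu_{T_\delta}-\mu_T)/\delta$ are bounded in $\mathcal B_1$, hence relatively compact in $\mathcal B_0$. By part (b) of the Theorem, their only possible limit point as $\delta\to0$ is $R(X)$. ∎
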